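\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{fact}[propo]{Fact}
\newtheorem{definition}[propo]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp sample complexity of private mean estimation\\
and linear regression with unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the guarantees of the High-dimensional Propose-Test-Release
framework of Liu, Kong and Oh for $(\eps,\delta)$-differentially private
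estimation with unknown covariance. For the mean of a sub-Gaussian distribution
and Mahalanobis error $\xi$, we remove their assumption $\log(1/\delta)=O(d)$
and pay only the unavoidable additive term $\log(1/\delta)/\eps$. We show that
a factor $\sqrt{\log(1/\xi)}$ in the cost of privacy is necessary, exactly when
$\log(1/\delta)\gtrsim d$ and up to $\sqrt{\log d}$ otherwise. For the mean of a
distribution with $k>2$ hypercontractive moments, we determine the sample
complexity up to a constant factor in dimension, accuracy, confidence and both
privacy parameters. For $k=2$ we prove that no sample size suffices, even on
the line. For linear regression with independent noise, we again determine the
sample complexity up to a constant factor. Heavy tails turn out to cost nothing
there: the privacy term is $d/(\eps\xi)$, whereas the previous bound was
$d/(\eps\xi^{k/(k-1)})$. Our estimators tolerate adversarial corruption and are
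not computationally efficient.
\end{abstract}

\tableofcontents

\section{Introduction}

How many samples does a differentially private (DP) estimator need when its
error is measured relative to a covariance matrix that it does not know? Liu,
Kong and Oh \cite{LKO} introduced High-dimensional Propose-Test-Release (HPTR)
to study this question without regard to running time. For a sub-Gaussian mean
in $\R^d$, they show that $\tilde O(d/\xi^2+d/(\eps\xi))$ samples give
Mahalanobis error $\xi$, provided that $\log(1/\delta)=O(d)$. They prove
analogous bounds for heavy tails and for regression.

Later work has concentrated on running time and on Gaussian data. Outside the
Gaussian family, three questions have to our knowledge remained open. What is
the price of a small $\delta$ and of high confidence? Are the logarithmic
factors real? Do heavy tails make private regression harder? We address them by
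changing two components of HPTR.

\medskip\noindent{\bf Scores that count data points.}
HPTR runs the exponential mechanism \cite{MT} with a ratio of trimmed statistics
as its score. That score is known to have small sensitivity only within about
$\xi n$ changes of a typical dataset, while the safety test has to certify it
across $\log(1/\delta)/\eps$ changes. This produces a term
$\log(1/\delta)/(\eps\xi)$. We score a candidate by the number of data points
that speak against it, at the scale most favorable to the candidate. Like Tukey
depth \cite{BGSUZ} and inverse sensitivity \cite{AD,AUZ,HKMN}, such a score has
sensitivity one on every dataset.

\medskip\noindent{\bf A test that only compares volumes.}
With the sensitivity fixed, the test step of Propose-Test-Release \cite{DL} only
has to check that the sublevel sets of the score grow slowly. This is the
restricted exponential mechanism of Brown et al.\ \cite{BGSUZ}. We run the test
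with bounded noise, so a typical dataset passes with certainty.

\medskip\noindent{\bf Contributions.}
We design counting scores for the mean and for regression that need only finite
variance and a weak anti-concentration condition. We complement them with lower
bounds, including one that separates sub-Gaussian from Gaussian data and one
that rules out estimation under finite variance alone. The upper and lower
bounds match up to constants except in one regime of Theorem~\ref{thm:sg}, where
we fall short by a factor of at most $\sqrt{\log(2d)}$.

\medskip\noindent{\bf Notations.}
The target error is $\xi$ and the failure probability is $\zeta$. We write
\[
L=\log(1/\delta),\qquad \ell=\min\{\log(1/\zeta),\,L\},\qquad
\phi_M(t)=\max\{-M,\min\{t,M\}\}.
\]
Let $x\sim P$ have mean $\mu$ and covariance $\Sigma\succ0$. For $v\ne0$, put
$\sigma_v^2=v^\top\Sigma v$ and $Z_v=\ip{v}{x-\mu}/\sigma_v$. We call $P$
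\begin{itemize}
\item \emph{$\kappa$-sub-Gaussian} if $\E e^{tZ_v}\le e^{\kappa^2t^2/2}$ for all $v$ and $t$;
\item \emph{$(\kappa,k)$-hypercontractive}, for a real $k>2$, if $\E|Z_v|^k\le\kappa^k$ for all $v$;
\item \emph{$\nu$-spread} if $\E|Z_v|\ge4\nu$ for all $v$.
\end{itemize}
Each condition implies the next, with suitable constants
(Lemma~\ref{lem:spread}). The constants $c,C$, and those hidden by $\lesssim$
and $\asymp$, depend only on $\kappa$, $k$ and $\nu$. We write $P_S$ for the
empirical distribution of a dataset $S$. An \emph{$\alpha$-corruption} of $S$
replaces at most $\alpha n$ entries, chosen after inspecting $S$.

\subsection{Main results and related work}

Let $n^*$ be the least $n$ for which some $(\eps,\delta)$-DP estimator has error
at most $\xi$, with probability at least $1-\zeta$, on every distribution in the
class. Except in Theorem~\ref{thm:imp}, we assume $0<\eps\le1$,
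$0<\delta,\zeta\le1/100$, and that $\xi$ is below a small constant. The upper
bounds need nothing more. The lower bounds assume that $\kappa$ exceeds a
constant (depending on $k$) and that
\begin{equation}\label{eq:LB}
\delta\le\eps^2\xi/\sqrt d .
\end{equation}
At the sample sizes below, \eqref{eq:LB} is weaker than $\delta\le1/n^2$.

\subsubsection{DP mean estimation}

Here the error is $\|\Sigma^{-1/2}(\hat\mu-\mu)\|$, and nothing is known about
$\mu$ or $\Sigma$.

\begin{thm}[Sub-Gaussian mean]\label{thm:sg}
For $\kappa$-sub-Gaussian distributions,
\begin{align*}
n^*&\;\lesssim\;\frac{d+\log(1/\zeta)}{\xi^2}
 +\frac{(d+\ell)\sqrt{\log(1/\xi)}}{\eps\xi}+\frac L\eps\;,\\
n^*&\;\gtrsim\;\frac{d+\log(1/\zeta)}{\xi^2}
 +\frac{d+(\omega d+\ell)\sqrt{\log(1/\xi)}}{\eps\xi}+\frac L\eps\;,
\qquad \omega^2=\max\Big\{\frac1{\log(2d)},\,\min\Big\{1,\frac Ld\Big\}\Big\}.
\end{align*}
\end{thm}

The privacy term in \cite{LKO} is
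$(d+L+\log(1/\zeta))\sqrt{\log(1/\xi)}/(\eps\xi)$. The polynomial-time estimator
of \cite{BHS} needs $d/\xi^2+d\sqrt L/(\eps\xi)+dL/\eps$ samples up to
logarithms; see also \cite{KDH}. An additive $L/\eps$ was known for Gaussian
data \cite{BGSUZ,ABMT}, and for general robust estimators when the error is
measured in a known norm \cite{HKMN}. Anderson et al.\ \cite{ABMT} suggest that
$\log(1/\zeta)$ might be replaced by $\ell$ in the privacy term, and
Theorem~\ref{thm:sg} confirms this for inefficient estimators.

For Gaussians, the privacy term is $d/(\eps\xi)$ up to an additive logarithmic
term \cite{BGSUZ}. Our lower bound shows that this rate does not extend to
sub-Gaussian distributions. The two bounds of Theorem~\ref{thm:sg} agree up to a
constant when $L\gtrsim d$. For $L<d$ they differ by at most a constant times
$\sqrt{\min\{\log(2d),\,\log(1/\xi),\,d/L\}}$.

\begin{thm}[Hypercontractive mean]\label{thm:hyp}
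For $(\kappa,k)$-hypercontractive distributions with $k>2$,
\[
n^*\;\asymp\;\frac{d+\log(1/\zeta)}{\xi^2}
+\frac{d+\ell}{\eps\,\xi^{k/(k-1)}}+\frac L\eps\;.
\]
\end{thm}

The bound in \cite{LKO} is polynomial in $1/\zeta$, loses a factor $\log d$, and
contains $L/(\eps\xi^{k/(k-1)})$. We know of no later improvement for unknown
covariance. The lower bound combines known arguments \cite{BD,KV,Nar}. Its
dimension-dependent privacy term is due to Narayanan \cite{Nar} up to
logarithms, and we include a proof without them.

Liu, Kong and Oh ask whether a Mahalanobis guarantee is possible with only two
moments \cite[Section 3.3.3]{LKO}. It is not.

\begin{thm}[Finite variance is not enough]\label{thm:imp}
Let $n\ge1$, $\delta\ge0$, and let $\eps$ and $\xi$ be any finite positive
numbers. Every $(\eps,\delta)$-DP estimator on $n$ real samples satisfies
\[
\inf_P\;\pr\big(|\hat\mu-\mu|\le\xi\sigma\big)\;\le\;n\delta ,
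\]
where $P$ ranges over finitely supported distributions on $[0,1]$ with mean
$\mu$ and variance $\sigma^2>0$.
\end{thm}

The value $n\delta$ is sharp as $\xi\to\infty$, since for $n\delta\le1$ it is
$(0,\delta)$-DP to publish a random sample with probability $n\delta$. Earlier
obstructions to Mahalanobis estimation need high dimension. Chen and
Cherapanamjeri \cite{CC} prove a loss of roughly $\sqrt d$ without privacy, and
Gaucher et al.\ \cite{GLSUZ} prove the bound $n\delta$ for Gaussians when
$n\le d-2$. The spread condition alone restores feasibility
(Theorem~\ref{thm:mean}). A condition of this kind was used for private interior
points on the line in \cite{ASSU}.

\subsubsection{DP linear regression}

We observe $y=\ip x\beta+\eta$, where $x$ has covariance $\Sigma\succ0$, and
$\eta$ is independent of $x$ with variance $\gamma^2>0$. All of
$\beta,\Sigma,\gamma$ are unknown. The error is
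$\|\Sigma^{1/2}(\hat\beta-\beta)\|/\gamma$.

\begin{thm}[Linear regression]\label{thm:reg}
Let $x$ and $\eta$ range over all $\nu$-spread distributions, or over any
subclass that contains the centered Gaussians. Then
\[
n^*\;\asymp\;\frac{d+\log(1/\zeta)}{\xi^2}+\frac{d+\ell}{\eps\xi}+\frac L\eps\;.
\]
The upper bound also holds under $c\xi$-corruption.
\end{thm}

This covers both the sub-Gaussian and the hypercontractive model of \cite{LKO}.
For the latter, their privacy term is $d/(\eps\xi^{k/(k-1)})$, and they leave
its optimality open. Later polynomial-time results treat light-tailed data
\cite{BHH,ABMT}, or allow dependent noise at a privacy cost that depends on its
tails \cite{CYZZ}.

Theorem~\ref{thm:reg} gives error $O(\alpha)$ under $\alpha$-corruption, as
regression depth does in the Gaussian model \cite{Gao}. The larger rate
$\alpha^{1-1/k}$ is described as optimal in \cite[Section 4.3.2]{LKO}, on the
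basis of \cite[Theorem 6.1]{BP}. Our result shows that it is not optimal when
the hypercontractivity constants stay fixed as $\alpha\to0$.

\subsection{Algorithm}\label{sec:alg}

A \emph{score} is a Borel function $D_S(\theta)\ge0$ of a dataset $S$ and a
candidate $\theta\in\R^d$, such that $|D_S(\theta)-D_{S'}(\theta)|\le1$ for all
$\theta$ and all neighbors $S,S'$. Set
\[
V_S(t)=\Vol\{\theta:D_S(\theta)\le t\},\qquad \lambda=\eps/3,\qquad
J=\lceil(2/\lambda)\log(2/\delta)\rceil .
\]
\begin{enumerate}
\item {\bf Propose} a threshold $\tau\ge6J$ that does not depend on the data.
\item {\bf Test.} Let $m(S)$ be the largest $j\in\{1,\dots,J\}$ such that
\begin{equation}\label{eq:test}
0<V_S(J-j)\qquad\text{and}\qquad V_S(\tau+j)\le e^{\lambda\tau/2}V_S(J-j)<\infty,
\end{equation}
with $m(S)=0$ if there is none. Draw $W$ with density proportional to
$e^{-\lambda|w|}$ on $[-J/2,J/2]$. If $m(S)+W<J/2$, output $\perp$ and stop.
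\item {\bf Release} a sample from the distribution $Q_S$ with density
$e^{-\lambda D_S(\theta)}\mathbf 1\{D_S(\theta)\le\tau\}/Z_S$, where $Z_S$ is
the normalizing constant.
\end{enumerate}
The noise $W$ is the truncated Laplace noise of \cite{GDGK}. Almost surely, the
test stops if $m(S)=0$ and passes if $m(S)=J$.

\begin{thm}\label{thm:priv}
For every score and every $\tau\ge6J$, the algorithm is $(\eps,\delta)$-DP.
\end{thm}

\begin{proof}
Let $S,S'$ be neighbors, so that $V_S(t-1)\le V_{S'}(t)\le V_S(t+1)$. If
\eqref{eq:test} holds for $S$ at $j\ge2$, it holds for $S'$ at $j-1$. Hence
$|m(S)-m(S')|\le1$. The density of $m(S)+W$ is at most $e^\lambda$ times that of
$m(S')+W$, outside an end interval of mass at most
$(e^\lambda-1)/(2e^{\lambda J/2}-2)\le\delta/4$. So the outcome of the test is
$(\lambda,\delta/4)$-DP.

Suppose that $m(S)\ge1$. Then \eqref{eq:test} holds at $j=1$, so $Z_S$ and
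$Z_{S'}$ are finite and at least $e^{-\lambda J}V_S(J-1)>0$. Let $G$ be the set
where both scores are at most $\tau$. At a point where exactly one of them is at
most $\tau$, both lie in $(\tau-1,\tau+1]$. Therefore
\[
\max\{Q_S(G^c),Q_{S'}(G^c)\}
\le e^{-\lambda(\tau-1-J)}\frac{V_S(\tau+1)}{V_S(J-1)}
\le e^{-\lambda J}=:\delta_1\le\delta^2/4 .
\]
Integrating over $G$ gives $(1-\delta_1)Z_{S'}\le e^\lambda Z_S$. Thus for every
event $E$ we have $(1-\delta_1)Q_S(E\cap G)\le e^{2\lambda}Q_{S'}(E)$, and so
$Q_S(E)\le e^{2\lambda}Q_{S'}(E)+2\delta_1$.

Now fix an event $E\subseteq\R^d\cup\{\perp\}$. Define a $[0,1]$-valued function
$f$ of the test outcome by $f(\mathrm{stop})=\mathbf 1\{\perp\in E\}$ and
$f(\mathrm{pass})=\min\{1,e^{2\lambda}Q_{S'}(E)\}$. If $m(S)=0$, set
$f(\mathrm{pass})=0$ instead. Then
\[
\pr_S(E)\le\E_Sf+2\delta_1\le e^\lambda\E_{S'}f+\delta/4+2\delta_1
\le e^{\eps}\pr_{S'}(E)+\delta .\qedhere
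\]
\end{proof}

\subsubsection{Utility analysis}

The next theorem, proved in Appendix~\ref{app:util}, needs only that the
sublevel sets of the score grow at most linearly. The ellipsoid $K$ appears in
the analysis and not in the algorithm.

\begin{thm}\label{thm:util}
For every $A\ge1$ there are constants $C_A,C_A'$ with the following property.
Let $\tau=C_A(d+L)/\eps$. Suppose that for some $\theta\in\R^d$ and some
ellipsoid $K$ centered at the origin,
\begin{itemize}
\item[(a)] $D_S=0$ on $\theta+K$, and
\item[(b)] $\{D_S\le t\}\subseteq\theta+A\big(1+\frac{\eps t}{d+\ell}\big)K$ for all $0\le t\le2\tau$.
\end{itemize}
Then the output lies in $\theta+C_A'K$ with probability at least $1-\zeta/2$.
\end{thm}

We apply it in the three steps of \cite{LKO}. Step 1 designs a score. Step 2
proves (a) and (b) under a deterministic condition on the dataset, and shows
that samples satisfy it. Step 3 specializes to each class and proves the lower
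bounds.

\subsection{Technical contributions and proof sketch}

\noindent{\bf Letting the candidate choose the scale.}
For the mean, a candidate may choose a scale $s$ in each direction. Two counts
force $s\asymp\sigma_v$ until a \emph{constant} fraction of the data has been
changed. This is why $L/\eps$ is not divided by $\xi$. At that scale a clipped
average locates the mean, and its bias is set by the tails.

\medskip\noindent{\bf Why tails do not matter in regression.}
Differencing pairs of samples makes the noise symmetric, as in \cite{PJL}, so
clipping residuals at a constant multiple of $\gamma$ causes no bias. As in
regression depth \cite{Gao}, the covariates enter only through signs. Every term
of the score is then bounded by a constant.

\medskip\noindent{\bf Fingerprinting with high-degree polynomials.}
The usual fingerprinting argument \cite{DSSUV,CWZ,KMS} correlates the error
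linearly with each sample. We raise this correlation to an odd power $r$, and
use a prior over all degree-$r$ perturbations of the uniform distribution on a
sphere. This gains a factor $\sqrt r$. The prior is wide enough as long as
$d^{3r}\le1/\xi$.

\section{Preliminaries on differential privacy and concentration}

Two datasets are \emph{neighbors} if they differ in one entry. An estimator
$\hat\theta$ is \emph{$(\eps,\delta)$-DP} \cite{DMNS} if
$\pr(\hat\theta(S)\in E)\le e^\eps\pr(\hat\theta(S')\in E)+\delta$ for all
neighbors $S,S'$ and all events $E$.

\begin{lemma}\label{lem:dp}
Let $\hat\theta$ be $(\eps,\delta)$-DP with $\eps\le1$ and $\delta\le\eps^2$.
\begin{itemize}
\item[(i)] If $S,S'$ differ in at most $j$ entries, then
$\pr(\hat\theta(S)\in E)\le e^{j\eps}\big(\pr(\hat\theta(S')\in E)+\sqrt\delta\big)$.
\item[(ii)] If random datasets $S,S'$ differ in at most $j$ entries in expectation, then
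\[
\pr(\hat\theta(S)\in E)\le0.1+e^{10j\eps}\big(\pr(\hat\theta(S')\in E)+\sqrt\delta\big).
\]
\item[(iii)] If $S,S'$ are neighbors and $|f|\le M$, then
$\E f(\hat\theta(S))\le\E f(\hat\theta(S'))+2\eps\,\E|f(\hat\theta(S'))|+2\delta M$.
\end{itemize}
\end{lemma}

\begin{proof}
Iterating the definition gives (i), with additive term at most
$e^{j\eps}\delta/\eps$. Markov's inequality then gives (ii). For (iii),
integrate the definition over the level sets of the positive and negative parts
of $f$, and use $e^\eps\le1+2\eps$ and $e^{-\eps}\ge1-\eps$.
\end{proof}

\begin{lemma}\label{lem:spread}
Let $\E Z=0$ and $\E Z^2=1$. If $\E|Z|^k\le\kappa^k$ with $k>2$, then
$\E|Z|\ge\kappa^{-k/(k-2)}$. If $\E|Z|\ge4\nu$, then $\pr(Z\ge\nu)\ge\nu^2$ and
$\pr(Z\le-\nu)\ge\nu^2$.
\end{lemma}

\begin{proof}
H\"older's inequality gives $1\le(\E|Z|)^{(k-2)/(k-1)}(\E|Z|^k)^{1/(k-1)}$. By
Cauchy--Schwarz, $2\nu\le\E Z_+\le\nu+\pr(Z\ge\nu)^{1/2}$, and likewise for $-Z$.
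\end{proof}

We use three standard facts, in which the constants are universal and $S$
consists of $n$ i.i.d.\ samples from $P$.

\begin{fact}[VC inequality; {\cite[Section 8.3]{Ver}} with bounded differences]\label{fact:vc}
With probability $1-\zeta$, $|P_S(H)-P(H)|\le C\sqrt{(p+\log(1/\zeta))/n}$
simultaneously for all intersections $H$ of two open or closed half-spaces of
$\R^p$.
\end{fact}

\begin{fact}[Symmetrization, contraction and Talagrand's inequality; {\cite[Chapters 11--12]{BLM}}]\label{fact:tal}
Let $\mathcal G$ be a bounded set of affine functions with $\E g^2\le s^2$ for
all $g\in\mathcal G$, and let $\epsilon_i$ be independent random signs. With
probability $1-\zeta$,
\[
\sup_{g\in\mathcal G}\big|\E_{P_S}\phi_M(g)-\E_P\phi_M(g)\big|
\le C\Big(\E\sup_{g\in\mathcal G}\Big|\frac1n\sum_i\epsilon_ig(x_i)\Big|
+s\sqrt{\frac{\log(1/\zeta)}n}+\frac{M\log(1/\zeta)}n\Big).
\]
\end{fact}

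\begin{fact}[Fano's and Le Cam's methods; {\cite[Chapter 2]{Tsy}}]\label{fact:np}
Let $R_\theta$ be either $\cN(\theta,I_d)$, or the regression model with
$x\sim\cN(0,I_d)$, $\eta\sim\cN(0,1)$ and $\beta=\theta$. Even without privacy,
estimating $\theta$ to Euclidean error $\xi$ with probability $1-\zeta$ requires
$n\gtrsim(d+\log(1/\zeta))/\xi^2$.
\end{fact}

\section{Mean estimation}

We treat all tails at once. Assume that $P$ is $\nu$-spread and that, for a
known $B\in[1,1/\xi]$,
\begin{equation}\label{eq:tail}
\E(|Z_v|-B)_+\le\xi\qquad\text{for all }v\ne0 .
\end{equation}
The value $B=1/\xi$ always works, because $(|Z|-B)_+\le Z^2/B$.

\subsection{Step 1: Designing the score}

Put $a=1+3/\nu$ and $M=(B+3/\nu)a/\nu$, so that $M\asymp B$. For a candidate
$\hat\mu$, a direction $v\neq0$ and a scale $s>0$, let
$r_i=\ip v{x_i-\hat\mu}/s$ and
\[
c_1=\#\{i:r_i<-a\}-\frac{\nu^2n}4,\qquad
c_2=\frac{\nu^2n}2-\#\{i:r_i\ge\nu/2\},\qquad
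c_3=-\frac{\sum_i\phi_M(r_i)+4n\xi}{2M}.
\]
The term $c_1$ penalizes a scale that is too small, and $c_2$ one that is too
large. The term $c_3$ penalizes a candidate that overshoots in direction $v$.
Define
\begin{equation}\label{eq:meanscore}
D_S(\hat\mu)=\sup_{v\ne0}\;\inf_{s>0}\;\max\{0,c_1,c_2,c_3\}.
\end{equation}
Changing one entry changes each $c_j$ by at most one. The function $D$ is
semialgebraic, hence Borel. So it is a score.

\subsection{Step 2: Utility analysis on regular datasets}

\begin{definition}
Let $R=3a/\nu^2$. A dataset $S$ is \emph{regular} for $P$ if the $P_S$- and
$P$-expectations of each of the following functions differ by at most $2\xi$:
\begin{itemize}
\item the indicator of any open or closed half-space;
\item $x\mapsto\phi_M\big(\ip u{\Sigma^{-1/2}(x-\mu)}-b\big)$, for any $\|u\|\le R$ and $|b|\le R$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:meanreg}
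If $n\ge C(d+\log(1/\zeta))/\xi^2$, then with probability $1-\zeta/2$ every
$\xi/(2M)$-corruption of an i.i.d.\ sample is regular.
\end{lemma}

\begin{proof}
Corruption changes each expectation by at most $\xi$, so it suffices to bound
the deviations of the clean sample by $\xi$. For half-spaces, use
Fact~\ref{fact:vc}. For the clipped functions, we follow \cite{LM} and use
Fact~\ref{fact:tal} with $s^2=2R^2$. The vectors $\Sigma^{-1/2}(x_i-\mu)$ are
isotropic, so the expected supremum there is at most $R(\sqrt d+1)/\sqrt n$. The
last term is small because $M\lesssim1/\xi$.
\end{proof}

\begin{lemma}\label{lem:meanscore}
Let $S$ be regular, let $\xi\le\nu^2/16$, and write
$\Delta=\|\Sigma^{-1/2}(\hat\mu-\mu)\|$. If $\Delta\le\xi$, then
$D_S(\hat\mu)=0$. If $D_S(\hat\mu)\le t\le\nu^2n/8$, then
$\Delta\le C(\xi+Bt/n)$.
\end{lemma}

\begin{proof}
We may normalize directions so that $\sigma_v=1$. Write $Z=Z_v$ and
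$b=\ip v{\hat\mu-\mu}$. Then $r_i$ is the value of $(Z-b)/s$ at $x_i$, and the
maximum of $b$ over directions is $\Delta$.

Suppose that $\Delta\le\xi$. For any $v$, take $s=1$. By Chebyshev's inequality,
Lemma~\ref{lem:spread} and \eqref{eq:tail}, respectively,
\[
P(Z-b<-a)\le\nu^2/9,\qquad P(Z-b\ge\nu/2)\ge\nu^2,\qquad
\E\phi_M(Z-b)\ge-2\xi .
\]
Regularity and $2\xi\le\nu^2/8$ give $c_1,c_2,c_3\le0$.

Now suppose that $D_S(\hat\mu)\le t\le\nu^2n/8$. Choose $v$ with $b=\Delta$. For
any $t'\in(t,\nu^2n/4]$, there is an $s$ with $c_1,c_2,c_3\le t'$. The bound on
$c_2$ gives $P(Z\ge\Delta+\nu s/2)\ge\nu^2/8$. By Chebyshev's inequality,
$\Delta+\nu s/2\le3/\nu$. Hence
\[
\Delta\le3/\nu\qquad\text{and}\qquad s\le6/\nu^2 .
\]
The bound on $c_1$ gives $P(Z<\Delta-as)<\nu^2\le P(Z\le-\nu)$. So
$\Delta-as\le-\nu$, and in particular $s\ge\nu/a$. It follows that $1/s\le R$,
$\Delta/s\le R$ and $sM\ge B+\Delta$.

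We can therefore apply regularity to $\phi_M((Z-\Delta)/s)$. Using the bound on
$c_3$, and then $\phi_M(y)\le y+(-y-M)_+$, we get
\[
-6\xi-\frac{2Mt'}n\;\le\;\E\phi_M\Big(\frac{Z-\Delta}s\Big)
\;\le\;\frac{-\Delta+\E(|Z|-B)_+}s\;\le\;\frac{\xi-\Delta}s .
\]
Thus $\Delta\le\xi+(6/\nu^2)(6\xi+2Mt'/n)$. Let $t'\downarrow t$.
\end{proof}

\begin{thm}\label{thm:mean}
Let $P$ be $\nu$-spread and satisfy \eqref{eq:tail}, with $\xi\le\nu^2/16$. If
\[
n\;\ge\;C\Big(\frac{d+\log(1/\zeta)}{\xi^2}+\frac{B(d+\ell)}{\eps\xi}+\frac L\eps\Big),
\]
then the algorithm with score \eqref{eq:meanscore} has error at most $C\xi$ with
probability $1-\zeta$. The same holds under $c\xi/B$-corruption.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:meanreg}, $S$ is regular with probability $1-\zeta/2$. Let
$K=\{u:\|\Sigma^{-1/2}u\|\le\xi\}$. Since $Bt/n\le\xi\eps t/(d+\ell)$,
Lemma~\ref{lem:meanscore} gives (a) of Theorem~\ref{thm:util}, and it gives (b)
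for $t\le\nu^2n/8$ with $A$ depending only on $\nu$. Our choice of $n$ ensures
that $2\tau\le\nu^2n/8$.
\end{proof}

\subsection{Step 3: Upper and lower bounds for each class}

Both classes below are spread, by Lemma~\ref{lem:spread}. Both contain
$\cN(\theta,I)$ for all $\theta$. So Fact~\ref{fact:np},
Lemma~\ref{lem:pack}(i) and Lemma~\ref{lem:fp} (with $p=1$ and $r=10\xi$) give
\begin{equation}\label{eq:gausslb}
n^*\gtrsim\frac{d+\log(1/\zeta)}{\xi^2}+\frac L\eps+\frac d{\eps\xi}.
\end{equation}

\subsubsection{Sub-Gaussian distributions}

Integrating the tail bound $\pr(|Z_v|>t)\le2e^{-t^2/(2\kappa^2)}$ gives
\eqref{eq:tail} with $B=C\sqrt{\log(1/\xi)}$. Theorem~\ref{thm:mean}, applied
with $\xi$ reduced by a constant factor, gives the upper bound of
Theorem~\ref{thm:sg}. The lower bound follows from \eqref{eq:gausslb} and the
next two propositions.

\begin{propo}\label{prop:block}
For sub-Gaussian distributions,
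$n^*\gtrsim\big(\sqrt{d\min\{d,L\}}+\ell\big)\sqrt{\log(1/\xi)}/(\eps\xi)$.
\end{propo}

\begin{proof}
Let $d_0=\min\{d,\lfloor L\rfloor\}$ and $N=\lfloor d/d_0\rfloor$. Choose
$p\le1/e$ so that $pT\sqrt N=100\xi$, where $T=\sqrt{\log(1/p)}$. For small
$\xi$ we have $p\le\sqrt\xi$, so $T^2\ge\frac12\log(1/\xi)$. For
$\theta_1,\dots,\theta_N$ in the unit ball of $\R^{d_0}$, let
\[
x=g+T\,(b_1\theta_1,\dots,b_N\theta_N,0),
\]
where $g\sim\cN(0,I_d)$ and $b_j\sim\mathrm{Bernoulli}(p)$ are independent. Then
$I\preceq\Sigma\preceq2I$ and $\mu=pT(\theta_1,\dots,\theta_N,0)$. Since
$\E e^{(Tb_j)^2}\le2$ and the $b_j$ are independent, $x$ is sub-Gaussian with a
universal constant.

Draw the $\theta_j$ independently and uniformly from a $1/2$-separated subset of
the unit ball of size at least $2^{d_0}$. Let $\hat\theta_j$ be the point of this
set nearest to the $j$th block of $\hat\mu/(pT)$. When the estimator succeeds,
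$\|\hat\mu-\mu\|^2/(pT)^2\le N/5000$. In that case at most $N/100$ blocks are
off by $1/4$ or more. Hence some $j$ has $\pr(\hat\theta_j=\theta_j)\ge0.98$.

Let $S'$ be the sample with $b_j$ reset to zero in every entry. It is
independent of $\theta_j$, and it differs from $S$ in at most $np$ entries in
expectation. Lemma~\ref{lem:dp}(ii), averaged over the $\theta$'s, gives
$0.88\le e^{10np\eps}(2^{-d_0}+\sqrt\delta)$. Since
$\sqrt\delta\le\min\{0.1,e^{-d_0/2}\}$,
\[
n\gtrsim\frac{d_0}{\eps p}\asymp\frac{T\sqrt{d\,d_0}}{\eps\xi}.
\]
For the term with $\ell$, use the same construction with $N=1$ and
$\theta_1=\pm e_1$, and apply Lemma~\ref{lem:pack}(ii).
\end{proof}

\begin{propo}\label{prop:poly}
For sub-Gaussian distributions,
$n^*\gtrsim\dfrac d{\eps\xi}\sqrt{\dfrac{\log(1/\xi)}{\log(2d)}}$.
\end{propo}

\begin{proof}
By Proposition~\ref{prop:block}, we may assume that $d$ exceeds a large constant
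and that $L\le d$. By \eqref{eq:gausslb}, we may assume that $d^3\le1/\xi$. Let
$r$ be the largest odd integer with $d^{3r}\le1/\xi$. Then
$r\gtrsim\log(1/\xi)/\log d$. Also $r\le\log(1/\xi)\le L\le d$, by
\eqref{eq:LB}. We show that $n\gtrsim d\sqrt r/(\eps\xi)$.

\emph{The prior.} Let $U$ be uniform on the sphere of radius $\sqrt d$. For
$I\in[d]^r$, put $\chi_I(x)=d^{-r/2}x_{I_1}\cdots x_{I_r}$, so that
$|\chi_I|\le1$ on the sphere. For $|\vartheta_I|\le d^{-r}$, let $P_\vartheta$
have density proportional to $\exp(\sum_I\vartheta_I\chi_I)$ with respect to
$U$. This density lies in $[e^{-2},e^2]$. Hence the covariance has eigenvalues
in $[e^{-2},e^2]$, the mean satisfies $\|\mu\|\le e$, and $P_\vartheta$ is
sub-Gaussian with a universal constant. Draw the $\vartheta_I$ independently
from the density $h(t)=d^r(1-d^r|t|)_+$, for which $\int|h'|=2d^r$.

Replace an output $\perp$ by $0$, and add independent
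$\cN(0,\xi^2I_d/(100d))$ noise to $\hat\mu$. This preserves privacy. Put
$v=\hat\mu-\mu$ and $\hat v=v/\|v\|$. Then $\|v\|\le4\xi$ with probability at
least $0.98$. Define
\[
F(v,x)=\ip{\hat v}x^r=\sum_IF_I(v)\chi_I(x),\qquad
F_I(v)=d^{r/2}\,\hat v_{I_1}\cdots\hat v_{I_r}.
\]

\emph{An identity.} Let $x'\sim P_\vartheta$ be a fresh sample. In this
exponential family, $\partial\mu/\partial\vartheta_I=\E_\vartheta[(x'-\mu)\chi_I(x')]$.
Therefore
\[
\frac{\partial}{\partial\vartheta_I}\E_\vartheta F_I(v)
=\E_\vartheta\Big[F_I(v)\sum_{i=1}^n\big(\chi_I(x_i)-\chi_I(x')\big)\Big]
-\E_\vartheta\big[\ip{\nabla F_I(v)}{x'-\mu}\,\chi_I(x')\big].
\]
The differentiation is valid because of the added noise: $F_I$ is bounded, and
$\|\nabla F_I(v)\|$ is at most a multiple of $1/\|v\|$, which is locally
integrable. Average over the prior and integrate by parts in $\vartheta_I$.
Since $|F_I|\le d^{r/2}$, the left side becomes at most $2d^{3r/2}$ in absolute
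value. Summing over the $d^r$ indices gives
\begin{equation}\label{eq:stein}
\E\ip{\nabla_vF(v,x')}{x'-\mu}\;\le\;
\sum_{i=1}^n\E\big[F(v,x_i)-F(v,x')\big]+2d^{5r/2}.
\end{equation}
Let $\rho_j=\E_U|\ip{e_1}x|^j$. The even moments of the sphere satisfy
$\rho_{r-1}\ge1$ and $\rho_{r+1}=\rho_{r-1}\,rd/(d+r-1)$. By Cauchy--Schwarz,
$\rho_r\le\sqrt r\,\rho_{r-1}$. Since $r\le d$, we also have
$d\rho_{r-1}-\rho_{r+1}\ge d\rho_{r-1}/3$.

\emph{Privacy bounds the right side.} Apply Lemma~\ref{lem:dp}(iii) to $S$ and
the dataset in which $x'$ replaces $x_i$. As $x_i$ and $x'$ are exchangeable,
\[
\E[F(v,x_i)-F(v,x')]\le2\eps\,\E|F(v,x')|+2\delta d^{r/2}
\le2e^2\eps\rho_r+2\eps\le C\eps\sqrt r\,\rho_{r-1}.
\]
Here we used $\delta\le\eps\xi$ and $\xi d^{r/2}\le1$.

\emph{Accuracy bounds the left side.} With $y=\ip{\hat v}{x'}$,
\[
\ip{\nabla_vF(v,x')}{x'-\mu}
=\frac{r\,y^{r-1}}{\|v\|}\big(d-y^2-\ip{x'-y\hat v}\mu\big).
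\]
Both $y^{r-1}$ and $d-y^2$ are nonnegative, and
$|\ip{x'-y\hat v}\mu|\le e\sqrt d$. Given $\vartheta$ and $v$, the expectation
over $x'$ is therefore at least
\[
\frac{r\rho_{r-1}}{\|v\|}\Big(\frac d{3e^2}-e^3\sqrt d\Big)
\;\ge\;\frac{c\,rd\,\rho_{r-1}}{\|v\|}\;>\;0 .
\]
So the left side of \eqref{eq:stein} is at least $c'rd\rho_{r-1}/\xi$. For large
$d$, the term $2d^{5r/2}\le2/\xi$ is at most half of this. We conclude that
$rd/\xi\lesssim n\eps\sqrt r$.
\end{proof}

\subsubsection{Hypercontractive distributions}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Since $(|Z|-B)_+\le|Z|^k/B^{k-1}$, condition \eqref{eq:tail} holds with
$B=(\kappa^k/\xi)^{1/(k-1)}$. This is at most $1/\xi$ for small $\xi$, so
Theorem~\ref{thm:mean} gives the upper bound.

For the lower bound, we use a mixture as in \cite{Nar}. Let
$p^{1-1/k}=110\xi$ and $s=p^{-1/k}$. For $\|\theta\|\le10$, put
\[
P_\theta=(1-p)\,\cN(0,I)+p\,\cN(s\theta,s^2I).
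\]
Then $I\preceq\Sigma\preceq102I$. For a unit vector $v$ and $g\sim\cN(0,1)$, we
have $\E|\ip vx|^k\le2\,\E(10+|g|)^k$. So $P_\theta$ is hypercontractive, with a
constant that depends only on $k$. Its mean is $110\xi\theta$, and therefore
$\hat\mu/(110\xi)$ estimates $\theta$ to within $1/10$. Lemma~\ref{lem:fp},
applied to the data divided by $s$ with $r=1$, gives $n\gtrsim d/(\eps p)$.
Lemma~\ref{lem:pack}(ii) with $\theta=\pm e_1$ gives $n\gtrsim\ell/(\eps p)$.
The remaining terms are in \eqref{eq:gausslb}.
\end{proof}

\subsubsection{Distributions with finite variance}

The proof combines the hidden-digit construction of Bun et al.\ \cite{BNSV} with
the Ramsey argument of Alon et al.\ \cite{ALMM}. Both were developed for
threshold functions.

\begin{proof}[Proof of Theorem~\ref{thm:imp}]
By permuting the input at random, we may assume that $\hat\mu$ is symmetric. Fix
an even base $b$ and let $u$ be uniform on $[0,1)$. For $z\in\mathbb N$, put
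$x_z=b^{-z}(\lfloor b^zu\rfloor+1/2)$. These points are distinct, and
$|x_z-u|\le b^{-z}/2$. For an $n$-element set $Z\subset\mathbb N$ and
$w\in\mathbb N$, define
\[
f(Z,w)=\pr\Big(\big|\hat\mu\big((x_z)_{z\in Z}\big)-u\big|\le(1+\xi)b^{-w}\Big).
\]
This is nonincreasing in $w$. Suppose that $Z,Z'$ differ in at most one element
and that $w<w'$. Applying privacy conditionally on $u$ gives
\begin{equation}\label{eq:ram}
f(Z,w)-f(Z,w')\le e^\eps\big(f(Z',w)-f(Z',w')\big)+\delta .
\end{equation}

Fix $\iota>0$. Color each $(n+1)$-element subset of $\mathbb N$ by the $n+1$
values of $f$ obtained by taking one of its elements as $w$ and the rest as $Z$,
each rounded to a multiple of $\iota$. By Ramsey's theorem, there are an
infinite set $H$ and numbers $p_0,\dots,p_n$ with the following property. If
$Z\subset H$, $w\in H\setminus Z$, and exactly $j$ elements of $Z$ are below
$w$, then $|f(Z,w)-p_j|\le\iota$.

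First, $p_n\le2(1+\xi)/b+\iota$. Indeed, the first $\max Z$ digits of $u$
determine the data, and given these digits $u$ is uniform on an interval of
length $b^{-\max Z}$.

Second, $p_{j-1}-p_j\le\delta+2\iota$ for $1\le j\le n$. To see this, take
$h_1<\dots<h_{2N+1}$ in $H$, together with $j-1$ elements of $H$ below them and
$n-j$ above them. Let $Z_i$ consist of these $n-1$ elements and $h_{2i}$. By
\eqref{eq:ram},
\[
p_{j-1}-p_j-2\iota\le f(Z_i,h_{2i-1})-f(Z_i,h_{2i+1})
\le e^\eps\big(f(Z_1,h_{2i-1})-f(Z_1,h_{2i+1})\big)+\delta .
\]
Average over $i\le N$. The right side telescopes to at most $e^\eps/N+\delta$,
and we let $N\to\infty$. Together, the two bounds give
$p_0\le n\delta+(2n+1)\iota+2(1+\xi)/b$.

Finally, let $w=\min H$, and let $P_u$ be uniform on the points $x_z$ for $N$
other elements $z$ of $H$. Then $|\mu-u|\le b^{-w}$ and $0<\sigma\le b^{-w}$. So
success implies $|\hat\mu-u|\le(1+\xi)b^{-w}$. The $n$ samples are distinct with
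probability at least $1-n^2/N$. Averaged over $u$, the success probability is
therefore at most $p_0+\iota+n^2/N$. Let $b,N\to\infty$ and $\iota\to0$.
\end{proof}

\section{Linear regression}

Let $N=\lfloor n/2\rfloor$. For $i\le N$, form the differences
\[
w_i=(x_{2i}-x_{2i-1})/\sqrt2,\qquad z_i=(y_{2i}-y_{2i-1})/\sqrt2 .
\]
They are i.i.d.\ copies of $(w,z)$ with $z=\ip w\beta+e$. Here $w$ and $e$ are
independent and symmetric, with covariance $\Sigma$ and variance $\gamma^2$. For
i.i.d.\ centered $Z,Z'$, Jensen's inequality gives $\E|Z-Z'|\ge\E|Z|$. So, after
halving $\nu$, both $w$ and $e$ are $\nu$-spread. In this section, $P$ is the
law of $(w,z)$ and $P_S$ is the empirical law of the $N$ differences.

\subsection{Step 1: Designing the score}

Put $a=3/\nu$ and $M=4a/\nu$. For a candidate $\hat\beta$ and a scale $s>0$, let
$r_i=(z_i-\ip{w_i}{\hat\beta})/s$ and
\begin{gather*}
c_1=\#\{i:|r_i|>a\}-\frac{\nu^2N}2,\qquad
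c_2=\frac{\nu^2N}2-\#\{i:|r_i|\ge\nu\},\\
c_3=\frac1{2M}\Big(\sup_v\sum_i\sgn(\ip v{w_i})\,\phi_M(r_i)-9MN\xi\Big).
\end{gather*}
Define $D_S(\hat\beta)=\inf_{s>0}\max\{0,c_1,c_2,c_3\}$. Each sample affects one
difference, so this is a score, for the same reasons as \eqref{eq:meanscore}.
The clipping level $M$ is now a constant.

\subsection{Step 2: Utility analysis on regular datasets}

Call $S$ \emph{regular} if $|P_S(H)-P(H)|\le2\xi$ for every intersection $H$ of
two open or closed half-spaces of $\R^{d+1}$. We can write
$\phi_M(r)=\int_0^M(\mathbf 1\{r>u\}-\mathbf 1\{r<-u\})\,du$. So on a regular
dataset, the $P_S$- and $P$-expectations of $\sgn(\ip vw)\,\phi_M(r)$ differ by
at most $8M\xi$. The frequencies in $c_1$ and $c_2$ differ from their
probabilities by at most $2\xi$.

\begin{lemma}\label{lem:regscore}
There is a constant $c>0$ such that the following holds for $\xi\le c$ and every
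regular $S$. Write $\Delta=\|\Sigma^{1/2}(\hat\beta-\beta)\|/\gamma$. If
$\Delta\le\xi$, then $D_S(\hat\beta)=0$. If $D_S(\hat\beta)\le t\le cN/2$, then
$\Delta\le C(\xi+t/N)$.
\end{lemma}

\begin{proof}
Rescale so that $\gamma=1$. Let $h=\ip w{\beta-\hat\beta}$, so that
$\E h^2=\Delta^2$ and $r=(e+h)/s$. Conditioning on the sign of $h$ and using
Lemma~\ref{lem:spread} for $e$ gives
\begin{equation}\label{eq:anti}
\pr(|e+h|\ge\nu)\ge\nu^2 .
\end{equation}
Let $\psi_s(y)=\E\phi_M((e+y)/s)$. This function is nondecreasing and
$(1/s)$-Lipschitz. It is odd because $e$ is symmetric. By independence,
$\E[\sgn(\ip vw)\phi_M(r)]=\E[\sgn(\ip vw)\psi_s(h)]$.

Suppose that $\Delta\le\xi$, and take $s=1$. Chebyshev's inequality gives
$\pr(|r|>a)\le2\nu^2/9$, so $c_1\le0$. By \eqref{eq:anti}, $c_2\le0$. Since
$\E|\psi_1(h)|\le\E|h|\le\xi$, we also have $c_3\le0$.

Now suppose that $D_S(\hat\beta)\le t\le cN/2$. For $t'\in(t,cN]$, take $s$ with
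$c_1,c_2,c_3\le t'$. The bound on $c_1$ gives
$\pr(|e+h|>as)\le\nu^2/2+3c<\nu^2$. By \eqref{eq:anti}, $as\ge\nu$, and so
$Ms\ge4$. For almost every $y\in[0,Ms/2]$ it follows that
\[
\psi_s'(y)=\frac{\pr(|e+y|<Ms)}s\ge\frac{\pr(|e|<2)}s\ge\frac3{4s}.
\]
Hence $\sgn(y)\psi_s(y)\ge\frac34\min\{|y|/s,M/2\}$ for all $y$. As $w$ is
spread, $\pr(|h|\ge\nu\Delta)\ge2\nu^2$. Taking $v=\beta-\hat\beta$ in $c_3$
gives
\[
\tfrac32\nu^2\min\{\nu\Delta/s,\,M/2\}\;\le\;\E[\sgn(h)\psi_s(h)]
\;\le\;17M\xi+2Mt'/N .
\]
For small $c$, the right side is less than $\frac34\nu^2M$. So
$\Delta\le C_1s(\xi+t'/N)$, where $C_1$ depends only on $\nu$.

It remains to bound $s$. The bound on $c_2$ gives
$\pr(|e+h|\ge\nu s)\ge\nu^2/4$. By Chebyshev's inequality,
$\nu^2s\le2\sqrt{1+\Delta^2}\le2+4cC_1s$. For small $c$, this forces
$s\le4/\nu^2$. Let $t'\downarrow t$.
\end{proof}

\subsection{Step 3: Optimal guarantees}

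\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $n$ be a large constant times the stated bound. By Fact~\ref{fact:vc}, with
probability $1-\zeta/2$ the clean differences have deviations at most $\xi$. A
$\xi/3$-corruption changes at most $\xi N$ differences, so $S$ is regular. Let
$K=\{u:\|\Sigma^{1/2}u\|\le\gamma\xi\}$. We have $t/N\le\xi\eps t/(d+\ell)$ and
$2\tau\le cN/2$. So Lemma~\ref{lem:regscore} gives (a) and (b) of
Theorem~\ref{thm:util}, and the error is at most $C\xi$. Reducing $\xi$ by a
constant factor gives the upper bound.

For the lower bound, use the Gaussian regression model $R_\theta$ of
Fact~\ref{fact:np}. That fact, Lemma~\ref{lem:pack}(i) and Lemma~\ref{lem:fp}
give \eqref{eq:gausslb} as before. By Pinsker's inequality,
$d_{\rm TV}(R_0,R_{3\xi e_1})\le3\xi/2$. Lemma~\ref{lem:pack}(ii) then gives
$n\gtrsim\ell/(\eps\xi)$.
\end{proof}

\section{Conclusion}

Counting scores determine, up to constants, the private sample complexity of
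hypercontractive mean estimation and of linear regression with independent
noise. They do the same for sub-Gaussian mean estimation when
$\log(1/\delta)\gtrsim d$.

We have not settled the sub-Gaussian case when $\log(1/\delta)\ll d$. There the
factor multiplying $d/(\eps\xi)$ lies between $1+\omega\sqrt{\log(1/\xi)}$ and
$\sqrt{\log(1/\xi)}$. We suspect that the lower value is correct, but we have no
proof. We have also not optimized the dependence on $\kappa$ and $k$, and we do
not revisit the results of \cite{LKO} on covariance estimation and principal
component analysis.

\appendix

\section{General case: proof of the utility theorem}\label{app:util}

\begin{proof}[Proof of Theorem~\ref{thm:util}]
Choose $C_A$ so that $\tau\ge6J$ and $\lambda\tau\ge4d\log(24A)$. We have
$1+x\le24e^{x/24}$ for $x\ge0$. So (b) gives, for $t\le2\tau$,
\[
V_S(t)\le A^d(1+\eps t/d)^d\,\Vol(K)\le(24A)^de^{\lambda t/8}\,\Vol(K).
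\]
By (a), $V_S(0)\ge\Vol(K)$ and $Z_S\ge\Vol(K)$. Hence
$V_S(\tau+J)\le(24A)^de^{\lambda\tau/4}V_S(0)\le e^{\lambda\tau/2}V_S(0)$. Thus
$m(S)=J$, and the test passes almost surely.

Write $e^{-\lambda D}=\int_D^\infty\lambda e^{-\lambda u}\,du$. The released
point $\hat\theta$ satisfies
\[
\pr\big(D_S(\hat\theta)>t\big)
\le\frac1{\Vol(K)}\int_t^\infty\lambda e^{-\lambda u}\,V_S(\min\{u,\tau\})\,du
\le\frac87(24A)^de^{-7\lambda t/8}.
\]
This is at most $\zeta/2$ for some $t=O_A((d+\log(1/\zeta))/\eps)$. In addition,
$D_S(\hat\theta)\le\tau$ always holds. So with probability $1-\zeta/2$, we have
$D_S(\hat\theta)\le\min\{t,\tau\}=O_A((d+\ell)/\eps)$. Now apply (b) once more.
\end{proof}

\section{Auxiliary lemmas for the lower bounds}

Both lemmas assume \eqref{eq:LB}. They are versions of the standard packing
\cite{BD,KV} and fingerprinting \cite{DSSUV,CWZ} arguments. The \emph{target
set} of a distribution is the set of outputs with error at most $\xi$.

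\begin{lemma}\label{lem:pack}
(i) If a class contains infinitely many distributions with pairwise disjoint
target sets, then $n^*\gtrsim L/\eps$. (ii) If it contains two distributions
with disjoint target sets and total variation distance at most $p$, then
$n^*\gtrsim\ell/(\eps p)$.
\end{lemma}

\begin{proof}
(i) Fix any dataset. Its output hits some of the target sets with arbitrarily
small probability. Lemma~\ref{lem:dp}(i) with $j=n$ gives
$0.99\le e^{n\eps}\sqrt\delta$.

(ii) Couple the two samples so that they differ in at most $np$ entries in
expectation. Lemma~\ref{lem:dp}(ii) gives
$0.89\le e^{10np\eps}(\zeta+\sqrt\delta)\le2e^{10np\eps-\ell/2}$. Since
$\ell\ge\log100$, this implies $10np\eps\ge\ell/4$.
\end{proof}

\begin{lemma}\label{lem:fp}
Let $R_\theta$ be one of the two models of Fact~\ref{fact:np}. Let the samples
come from $(1-p)Q+pR_\theta$, where $Q$ does not depend on $\theta$. Suppose that
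an $(\eps,\delta)$-DP estimator has $\|\hat\theta-\theta\|\le r/10$ with
probability at least $0.99$ whenever $\|\theta\|\le10r$. Then
$n\gtrsim d/(\eps pr)$.
\end{lemma}

\begin{proof}
Draw $\theta\sim\cN(0,r^2I/d)$. Let $u=\hat\theta/\|\hat\theta\|$, with $u=0$ if
this is undefined. With probability at least $0.98$ we have
$\|\hat\theta-\theta\|\le r/10$, and then $\ip u\theta\ge\|\theta\|-r/5$. On the
remaining event, $\ip u\theta\ge-\|\theta\|$. Also
$\E\|\theta\|\ge r\sqrt{2/\pi}$ and $\E\|\theta\|^2=r^2$. By Cauchy--Schwarz,
\[
\E\ip u\theta\ge r\big(\sqrt{2/\pi}-0.2-2\sqrt{0.02}\big)\ge0.3\,r .
\]

Let $b_i$ indicate that sample $i$ came from $R_\theta$. Let $g_i$ be the
gradient in $\theta$ of the log-density of $R_\theta$ at that sample. It equals
$x_i-\theta$ in the first model and $\eta_ix_i$ in the second. In both models,
given $\theta$ and $b_i=1$, it has mean zero and identity covariance. Gaussian
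integration by parts gives
\[
\sum_i\E\big[b_i\ip u{g_i}\big]=\E\big[\mathrm{div}_\theta\,\E[u\mid\theta]\big]
=\frac d{r^2}\,\E\ip u\theta\ge\frac{0.3\,d}r .
\]

Condition on $\theta$ and on $b_i=1$. Let $u'$ be computed with sample $i$
replaced by a fixed point. Then $u'$ is independent of $g_i$, so
$\E\ip{u'}{g_i}=0$ and $\E|\ip{u'}{g_i}|\le1$. Apply Lemma~\ref{lem:dp}(iii)
conditionally on the data, with $M=\|g_i\|$. This gives
$\E[\ip u{g_i}\mid b_i=1]\le2\eps+2\delta\sqrt d\le4\eps$. Hence
$4np\eps\ge0.3\,d/r$.
\end{proof}

\end{document}
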